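# The Doyle–Fuller–Newman battery model is well posed up to every cut-off voltage

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Doyle–Fuller–Newman model of a lithium-ion cell with untruncated Butler–Volmer kinetics, nonlinear diffusion in the electrolyte and the particles, nondegenerate ionic conductivity, and a coupled cell temperature. For the one-dimensional cell under a prescribed current, the solution exists and is unique until the terminal voltage becomes unbounded. For equipotential electrodes the same holds in dimensions two and three, and under a prescribed voltage the solution is global in time. No smallness is assumed.

## 1. Introduction

The Doyle–Fuller–Newman (DFN) model [1] is the standard continuum model of a lithium-ion cell. In practice one prescribes a current and solves the model until a cut-off voltage is reached. This presupposes that nothing breaks down earlier: the electrolyte must not run dry at a point, no particle surface may become empty or full, and the temperature must stay positive and finite.

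The best previous results that I know are the following.

* Wu, Xu and Zou [2] proved local existence for a model without particle diffusion, and global existence for a modified one-dimensional system. X. Xu [6] gave a lower bound for the local existence time in higher dimensions.
* Ramos [3] studied the equations for the potentials. Kroener [4] proved local existence and uniqueness with particle diffusion in one dimension.
* Díaz, Gómez-Castro and Ramos [5] proved local existence and uniqueness for the one-dimensional model with temperature. Under conditions on the kinetic exponents, they showed that breakdown forces an internal potential difference to blow up or the temperature to approach $0$ or $\infty$. Their global statement concerns truncated kinetics and a modified heat source. They call the unmodified problem a "Herculean mission".
* Price and X. Xu [7] proved local existence for a thermal model with given concentrations. S. Xu and Cao [8] point out the lack of a well-posedness theory for the full model in higher dimensions. Their error analysis assumes bounds on the concentrations and potentials.

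Global existence for an arbitrary current is impossible, because an electrode contains finitely much lithium; see (8). For the same reason, Theorem 4 of the arXiv version of [5] needs a restriction on the current. The right question is whether the model can break down while the terminal voltage stays bounded. We show that it cannot.

## 2. The model and the results

Let $\Omega\subset\mathbb R^d$, $d\le3$, be a bounded Lipschitz domain. The electrodes $E_n,E_p\subset\Omega$ are Lipschitz domains with disjoint closures. Put $E=E_n\cup E_p$, and let $\Sigma=\Omega\setminus\overline E$ be the separator. The collectors $\Gamma_n\subset\partial E_n$ and $\Gamma_p\subset\partial E_p$ have positive surface measure. For $d=1$ we take
$$\Omega=(0,L),\quad E_n=(0,L_1),\quad E_p=(L_2,L),\quad \Gamma_n=\{0\},\quad\Gamma_p=\{L\}.$$

The unknowns are the salt concentration $c$, the electrolyte and solid potentials $\varphi_e$ and $\varphi$, the temperature $T(t)$, and the filling fraction $z(x,y,t)$ of the particle at $x\in E$. The function $z$ is radial in $y\in B$, the unit ball of $\mathbb R^3$, and $s=z|_{\partial B}$. In scaled units,
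$$\varepsilon(x)c_t-\operatorname{div}\big(b(x)D(c,T)\nabla c\big)=\gamma j\quad\text{in }\Omega,\tag{1}$$
$$z_t=\operatorname{div}_y\big(D_s(z,T)\nabla_yz\big)\ \text{ in }B,\qquad -D_s\partial_rz=\gamma_sj\ \text{ on }\partial B,\tag{2}$$
$$-\operatorname{div}\big(\kappa(x,c,T)\nabla\psi\big)=j\ \text{ in }\Omega,\qquad \psi=\varphi_e-Tg(c),\tag{3}$$
$$\operatorname{div}(\sigma\nabla\varphi)=j\ \text{ in }E,\qquad \varphi|_{\Gamma_n}=0,\quad\varphi|_{\Gamma_p}=V(t).\tag{4}$$
All other boundary fluxes vanish. The variable $\psi$ is taken from [2, 5]. In $\Sigma$ we have $j=0$, and in $E$
$$j=k(T)\,c^\alpha s^\beta(1-s)^\alpha\big(e^{\alpha\eta/T}-e^{-\beta\eta/T}\big),\qquad \eta=\varphi-\varphi_e-U(s,T).\tag{5}$$
The heat balance contains the Joule, reaction and reversible heats:
$$mT'=Q_0(t)-hT+Q,\qquad Q=\int_E\sigma|\nabla\varphi|^2+\int_\Omega\kappa\nabla\psi\cdot\nabla\varphi_e+\int_Ej\,(\eta+T\partial_TU).\tag{6}$$
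The given term $Q_0$ accounts for the ambient temperature and, under a prescribed current, for contact heating.

The current is $I=\int_{E_n}j=-\int_{E_p}j$, positive on discharge. Either $I$ or $V$ is prescribed as a locally bounded Borel function on $[0,\infty)$. We also allow equipotential electrodes, written $\sigma=\infty$. Then (4) becomes $\varphi=V1_{E_p}$, and the terms containing $\sigma\nabla\varphi$ are omitted.

**Hypotheses.** The quantities $D_s,\gamma_s,k,U$ may differ between the electrodes.

**(H1)** The functions $\varepsilon$, $b$ and (if finite) $\sigma$ are measurable and lie between positive constants. Also $\gamma,\gamma_s,m>0$, $h\ge0$, $Q_0\ge0$ is locally bounded, and $k>0$ is locally Lipschitz. For $T$ in compact subsets of $(0,\infty)$, $D$ and $D_s$ are Lipschitz and lie between positive constants. The conductivity $\kappa$ is measurable, lies between positive constants, and is locally Lipschitz in $(c,T)\in(0,\infty)^2$ uniformly in $x$.

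**(H2)** The function $g$ is nondecreasing and locally Lipschitz, and $g(c)-\theta\ln c$ is bounded for some $\theta>0$. Moreover $\alpha,\beta>0$, $\alpha+\beta=1$ and $\alpha<2/d$.

**(H3)** With $U_0,U_1$ Lipschitz on $[0,1]$ and $\lambda_0,\lambda_1\in[0,1]$,
$$U(s,T)=U_0(s)+T\big(U_1(s)-\lambda_0\ln s+\lambda_1\ln(1-s)\big).$$
At one reference temperature $T_r>0$, $U(\cdot,T_r)$ is nonincreasing in both electrodes.

**(H4)** If $d\ge2$, then up to a null set $\Sigma$ is a finite union of domains on each of which $b$ is constant. Each is a $C^2$ domain or a Cartesian product of such domains, for example a box or a cylinder.

The usual model has $\alpha=\frac12$ and $g=2(1-t_+)\ln c$, where $t_+<1$ is the transference number. Hypothesis (H3) covers both bounded empirical fits ($\lambda_i=0$) and Nernst singularities ($\lambda_i=1$; cf. [9]).

The initial data are $T_0>0$ and functions $c_0>0$, $0<z_0<1$, continuous on $\overline\Omega$ and $\overline E\times\overline B$. We call $(c,s,T)$ the *state*, and put $\mathcal O=(0,\infty)\times(0,1)\times(0,\infty)$.

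Let $\mathcal S$ consist of those $\xi\in H^1(E)$ that vanish on $\Gamma_n$ and equal a constant $V(\xi)$ on $\Gamma_p$. If $\sigma=\infty$, let $\mathcal S=\mathbb R1_{E_p}$. Equations (3)–(4) mean that $\varphi\in\mathcal S$, $V=V(\varphi)$, and
$$\int_\Omega\kappa\nabla\psi\cdot\nabla\zeta+\int_E\sigma\nabla\varphi\cdot\nabla\xi+\int_Ej(\xi-\zeta)=-IV(\xi)\qquad\forall(\zeta,\xi)\in H^1(\Omega)\times\mathcal S.\tag{7}$$

A *solution* on $[0,t_*)$ has the following properties on each compact time interval.

* The state stays in a compact subset of $\mathcal O$, and $T$ is Lipschitz and satisfies (6).
* The functions $c$ and, for a.e. $x$, $z(x,\cdot,\cdot)$ are continuous $L^2_tH^1$ weak solutions of (1) and (2).
* The functions $\psi,\varphi$ are bounded in $H^1\cap L^\infty$ and satisfy (5) and (7) at every time.

**Theorem 1 (prescribed current).** *Assume (H1)–(H3), let $d=1$, and let $I$ be piecewise continuous. There is a unique maximal solution, on $[0,t_*)$. If $t_*<\infty$, then*
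$$\limsup_{t\uparrow t_*}\big(-I(t)V(t)\big)=+\infty .$$

Thus a finite lifespan forces $V$ to be unbounded below on discharge or unbounded above on charge. A resting cell has a global solution. For a constant $I>0$, the identity
$$\frac d{dt}\int_{E_n}\int_Bz=-4\pi\gamma_sI\tag{8}$$
gives $t_*<\infty$. Hence the voltage falls below every cut-off value strictly before $t_*$.

**Theorem 2 (dimensions one to three).** *Assume (H1)–(H4). For either control there is a unique maximal solution. If $t_*<\infty$, then $\varphi$ is unbounded on $E\times[0,t_*)$. Moreover:*

*(a) Let $\sigma=\infty$. If $V$ is prescribed, then $t_*=\infty$. If $I$ is prescribed, the solution continues as long as $V$ is bounded.*

*(b) If $V$ is prescribed and $t_1<\infty$, then $t_*>t_1$ whenever $\inf\sigma$ is large enough.*

*(c) If $V$ is prescribed, $d=1$ and $\theta\le1$, then $t_*=\infty$ for every $\sigma$.*

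**Scope.** Both theorems also hold at constant temperature, and then no monotonicity of $U$ is needed. As in [5], $\kappa$ is bounded below. If $\kappa$ vanishes at $c=0$, applying the theorems to $\kappa(x,\max(c,\delta),T)$ leaves $\inf c\to0$ as the only further way to break down; I do not exclude it. Tails with $\lambda_i>1$, allowed in [5], are not covered. For finite $\sigma$, I do not prove global existence under prescribed voltage beyond (b) and (c).

**Idea of the proof.** When a potential is near its running maximum, diffusion inside the particles forces a definite reaction current of one sign. Charge conservation requires an opposite current elsewhere, and only salt depletion can supply it. This bounds the potential by a multiple of $\ln(1/\min c)$. The coefficient is exactly the one for which the feedback on $\min c$ is a linear Gronwall inequality.

## 3. Maximal solutions

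Throughout, $C$ and $\nu$ denote large and small positive constants. Spatial suprema are essential suprema.

Let $G$ be a bounded Lipschitz domain, and let $\rho(x)$ and $A$ be measurable and lie between positive constants. We use the following classical facts (De Giorgi, Nash, Moser, Stampacchia; see [10], [11, Ch. III], [12]). The time-independent weight $\rho$ does not affect their proofs.

**(S1)** If $\int A\nabla v\cdot\nabla\zeta\le\int\zeta$ for all $0\le\zeta\in H^1(G)$, then $\sup v\le C(1+\|v\|_1)$. If $-\operatorname{div}(A\nabla v)=f$, with zero flux and zero mean or with homogeneous mixed boundary conditions, then $\|v\|_\infty\le C\|f\|_\infty/\inf A$.

**(S2)** If $\rho u_t-\operatorname{div}(A\nabla u)\le f$ on a bounded time interval, with zero flux and $u(0)=0$, then $u\le C\sup_t\|f\|_r$ for $r\ge1$, $r>d/2$.

**(S3)** Solutions with bounded source, bounded boundary flux and continuous initial datum have a bound and a modulus of continuity depending only on these data and the ellipticity constants. If the source and flux vanish on $(t-\tau,t)$, $\tau\le1$, then for some $\vartheta>0$
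$$|u(x,t)-u(x,t')|\le C\|u\|_\infty\big((t-t')/\tau\big)^\vartheta,\qquad t-\tau/2\le t'\le t.$$
This estimate is local in $x$.

We also use the comparison principle for coefficients $A(x,t,u)$ that are Lipschitz in $u$. It follows by testing with $\min((u_1-u_2)_+/\delta,1)$ and letting $\delta\to0$.

Write $[u]=u_1-u_2$.

**Lemma 3.1.** *Let the state take values in a fixed compact subset of $\mathcal O$, and let the control be bounded. Then (5), (7) have a unique solution, bounded in $H^1\cap L^\infty$ by a constant that depends on $\sigma$ only through a lower bound. For two states with the same control,*
$$\|[j]\|_2+|[I]|+|[V]|\le C\big(\|u\|_{H^1}+\|[s]\|_2+|[T]|\big)$$
*whenever $u\in H^1\cap L^\infty$ and $|[c]|\le|u|$.*

*Proof.* We have $j=J(x,\varphi-\psi)$, with $J$ bounded on bounded sets and $\partial_vJ(x,v)\ge\nu$. Continue $J$ affinely for $|v|>n$. The quantity $\|\nabla\psi\|_2+\|\nabla\varphi\|_2+\|\varphi-\psi\|_{L^2(E)}$ controls the norm of $H^1(\Omega)\times\mathcal S$. So the problem is strongly monotone and Lipschitz. It has a unique solution, bounded in $H^1$ independently of $n$. In particular $V$ is bounded.

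For $l\ge|V|$, test with $\zeta=(\psi-l)_+$ and $\xi=(\varphi-l)_+$. Since $\xi-\zeta$ lies between $0$ and $\varphi-\psi$,
$$\|\zeta\|_{H^1}^2+\|\xi\|_{H^1}^2\le C(\|\zeta\|_1+\|\xi\|_1).$$
Stampacchia's iteration bounds $\psi,\varphi$ from above independently of $n$. The lower bound is symmetric. Hence the modification of $J$ is inactive for large $n$.

Subtract the equations for two states and test with $([\psi],[\varphi])$. Since $[I][V]=0$,
$$\|[\psi]\|_{H^1}+\|[\varphi]\|_{H^1}\le C\big(\|u\|_2+\|[s]\|_2+|[T]|+\|u\nabla\psi_2\|_2\big).$$
Testing (3) for $\psi_2$ with $\psi_2u^2$ gives $\|u\nabla\psi_2\|_2\le C\|u\|_{H^1}$. ∎

For a function of time, put $\|P\|_\Lambda^2=\int_0^{t_1}e^{-\Lambda t}P^2\,dt$.

**Lemma 3.2.** *Let $A(x,u,T)$ be Lipschitz in $(u,T)$. Fix $u_0\in C(\overline G)$, $T(0)$, $K$ and $t_1$. For data with $|f|,|f_\partial|,|T'|\le K$, the problem*
$$\rho u_t-\operatorname{div}(A\nabla u)=f,\qquad A\partial_nu=f_\partial,\qquad u(0)=u_0$$
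*has a unique weak solution on $[0,t_1]$. For two sets of data put $X=\|[u]\|_{H^1}$ and $P=\|[f]\|_{L^2(G)}+\|[f_\partial]\|_{L^2(\partial G)}$. Then, uniformly in the data,*
$$\|X\|_\Lambda\le o(1)\big(\|P\|_\Lambda+\|[T']\|_\Lambda\big)\qquad(\Lambda\to\infty).$$

*Proof.* Existence follows from (S3) and Schauder's theorem. The solutions are bounded in $L^2_tH^1$.

Put $\zeta=[u]$, $Y=\|\zeta\nabla u_2\|_2$ and $\Theta=|[T]|\,\|\nabla u_2\|_2$, and let $0<\delta<1$. The equation for $\zeta$ gives $\|\rho\zeta_t\|_{(H^1)^*}\le C(X+Y+P+\Theta)$. Testing it with $\zeta$ and using the trace interpolation inequality gives
$$\frac d{dt}\int\rho\zeta^2+\nu X^2\le C(Y^2+\Theta^2)+\delta P^2+C_\delta\|\zeta\|_2^2.\tag{9}$$

By (S3), $u_2=\bar u+v$ with $|v|\le\delta$ and $\|\bar u\|_{C^1_{x,t}}\le C_\delta$. Now
$$\frac12\frac d{dt}\int\rho v^2\zeta^2=\langle\rho v_t,v\zeta^2\rangle+\langle\rho\zeta_t,v^2\zeta\rangle.$$
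By the equation for $u_2$, the first term is at most $-\nu Y^2+C\delta(XY+X^2)+C_\delta\|\zeta\|_2^2$. For the second we use $\|v^2\zeta\|_{H^1}\le C\delta(X+Y)+C_\delta\|\zeta\|_2$. Hence
$$\frac d{dt}\int\rho v^2\zeta^2+\nu Y^2\le C\delta(X^2+Y^2+P^2+\Theta^2)+C_\delta\|\zeta\|_2^2.$$

Add a large fixed multiple of this to (9), take $\delta$ small, multiply by $e^{-\Lambda t}$ with $\Lambda\ge C_\delta$, and integrate. We obtain
$$\|X\|_\Lambda^2\le C\delta\|P\|_\Lambda^2+C\sup_te^{-\Lambda t}[T]^2\le C\delta\|P\|_\Lambda^2+C\Lambda^{-1}\|[T']\|_\Lambda^2 .\qquad∎$$

Testing (7) with $(\varphi_e,\varphi)$ and using $U-T\partial_TU=U_0$ gives
$$Q=-IV-\int_EjU_0(s).\tag{10}$$

**Proposition 3.3.** *There is a unique maximal solution. Its state is continuous in time in the supremum norm. If $t_*<\infty$, the state does not stay in any compact subset of $\mathcal O$.*

*Proof.* Choose a compact box $\mathcal K\subset\mathcal O$ whose interior contains the initial values. Replace the state by its projection onto $\mathcal K$ in the problem of Lemma 3.1 and in the right side of (6), written using (10). Project $T$ in $D,D_s$, and extend these coefficients to all real concentrations.

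By Lemma 3.1, the resulting $j$ and $T'$ are bounded on $[0,t_1]$ by some $K$, whatever the state. Given a pair $(j,T')$ bounded by $K$, solve (1) and (2) and compute a new pair from the resulting state. Apply Lemma 3.2 on $\Omega$, and on $B$ for each $x$, followed by integration in $x$. Together with Lemma 3.1, this shows that for large $\Lambda$ the map is a contraction in the weighted space $L^2(0,t_1;L^2(E)\times\mathbb R)$.

So the projected problem has a unique global solution. By (S3), its state is continuous in time uniformly in $x$. It solves the original problem until it leaves $\mathcal K$, and until then $0<z<1$ by the maximum principle. Exhausting $\mathcal O$ by boxes proves the claims. ∎

## 4. The temperature

We use the classical availability (exergy) functional of thermodynamics.

**Lemma 4.1.** *Consider a solution on $[0,t_1)$, $t_1<\infty$. If $-IV$ is bounded above, or $V$ is bounded, then $\nu\le T\le C$, with constants independent of $\sigma$.*

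*Proof.* Let $\Phi'=g$ and $W'=-U(\cdot,T_r)$. Both primitives are convex and bounded below. By (1) and (2),
$$\frac d{dt}\int\varepsilon\Phi(c)\le\gamma\int jg(c),\qquad \frac d{dt}\int_BW(z)\le4\pi\gamma_s\,jU(s,T_r).$$
Put $\mathcal D=\int\sigma|\nabla\varphi|^2+\int\kappa|\nabla\psi|^2+\int j\eta$, a sum of nonnegative terms. By (3), $Q=\mathcal D+T\int j(g(c)+\partial_TU)$. Combining this with (10),
$$\Big(1-\frac{T_r}T\Big)Q=-IV-\frac{T_r}T\mathcal D-\int jU(s,T_r)-T_r\int jg(c).$$
Therefore
$$\mathcal E=m(T-T_r\ln T)+\frac{T_r}\gamma\int_\Omega\varepsilon\Phi(c)+\int_E\frac1{4\pi\gamma_s}\int_BW(z)$$
satisfies
$$\mathcal E'+\frac{T_r}{T}\mathcal D\le-IV+Q_0+hT_r.$$
An upper bound for $\mathcal E$ bounds both $T$ and $1/T$. This settles the first case.

Testing (3) with a Lipschitz function equal to $1$ on $E_n$ and $0$ on $E_p$ gives
$$I^2\le C\int\kappa|\nabla\psi|^2.\tag{11}$$
If $V$ is bounded, then $-IV\le(T_r/T)\mathcal D+CT$. Since $T\le C(\mathcal E+C)$, Gronwall's lemma applies. ∎

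## 5. The a priori estimates

Consider a solution on $[0,t_1)$, $t_1<\infty$, with $\nu\le T\le C$. We treat two settings together.

**Setting A.** The potential $\varphi$ is bounded. Put $F=E$, $G=\Omega$, $w=-\psi/T$ on $\Omega$, and $\iota(t)=0$.

**Setting B.** Here $d=1$ and $I$ is bounded. Let $F$ be one electrode, and $G$ the interval formed by $F$ and the adjacent half of the separator. Put $w=(\varphi-\psi)/T$ on $F$, and $\iota(t)=|I(t)|$.

In Setting A the constants below depend only on the data and on upper bounds for $|\varphi|$, $T$, $1/T$ and $t_1$. They do not depend on $\sigma$.

In both settings, (5) gives $j=j_+-j_-$ on $F$, where
$$j_+\asymp c^pf_+(s)e^{\alpha w},\qquad j_-\asymp c^qf_-(s)e^{-\beta w},\qquad p=\alpha-\alpha\theta,\quad q=\alpha+\beta\theta.\tag{12}$$
Here $\asymp$ means that the ratio lies between positive constants, and
$$f_+=s^{a_0}(1-s)^{\alpha(1-\lambda_1)},\qquad f_-=s^{\beta(1-\lambda_0)}(1-s)^{a_1},$$
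with $a_0=\beta+\alpha\lambda_0$ and $a_1=\alpha+\beta\lambda_1$ in $(0,1]$. In particular
$$f_+\le s^{a_0},\qquad f_-\le(1-s)^{a_1},\qquad f_\pm\ge s^{a_0}(1-s)^{a_1}.\tag{13}$$

### 5.1 Charge conservation

In Setting B let $i=-\kappa\psi_x$ be the ionic current. Then $i_x=j$, $i=0$ at the collectors, and $i=I$ in the separator. On $F$ we have $i-\sigma\varphi_x=I$, so
$$i=\kappa_*(Tw_x+I/\sigma),\qquad \kappa_*=(1/\kappa+1/\sigma)^{-1}.\tag{14}$$
This formula also holds for $\sigma=\infty$.

**Lemma 5.1.** *At each time the following hold.*

*(a) For nondecreasing Lipschitz $\chi$, $\int_Fj\chi(w)\le C\iota\,(\|\chi\|_\infty+\|\chi'\|_\infty)$. In Setting A the integral is nonpositive for every nondecreasing, locally Lipschitz $\chi$.*

*(b) Suppose $j\le1$ on $\{w<-\ell\}$, and put $v=(-\ell-w)_+$. Then $\int_F(\sup v-v)\le C$, independently of $\ell$. In Setting B, moreover, $|i|\le C$ on $\{w<-\ell\}$ and $\operatorname{osc}v\le C$. The same holds with $(j,w)$ replaced by $(-j,-w)$.*

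*Proof.* In Setting A, $\operatorname{div}(T\kappa\nabla w)=j$, and testing with $\chi(w)$ gives (a).

For (b), the truncation $v$ satisfies $\int T\kappa\nabla v\cdot\nabla\zeta\le\int\zeta$ for all $\zeta\ge0$. Denote means over $\Omega$ by bars. Let $f=\operatorname{sign}(v-\bar v)$, and solve the Neumann problem $-\operatorname{div}(T\kappa\nabla\zeta)=f-\bar f$. By (S1) we can add a constant so that $0\le\zeta\le C$. Then
$$\|v-\bar v\|_1=\int T\kappa\nabla v\cdot\nabla\zeta\le C.$$
Now (S1) gives $\sup v-\bar v\le C$, which proves (b).

In Setting B, (14) gives $iw_x\ge-CI^2$. Integration by parts yields
$$\int_Fj\chi(w)\le|I|\,\|\chi\|_\infty+CI^2\|\chi'\|_\infty,$$
which proves (a).

For (b), let $(x_0,x_1)$ be a component of $F\cap\{w<-\ell\}$. Then $i(x_0)\le|I|$. Indeed, either $x_0\in\partial F$, or $w_x<0$ on sets of positive measure arbitrarily near $x_0$, and then (14) and the continuity of $i$ apply. Similarly $i(x_1)\ge-|I|$. Since $i_x\le1$ on the component, $|i|\le|I|+L$ there. By (14), $|v_x|\le C$. ∎

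### 5.2 The electrolyte

**Lemma 5.2.** *We have $c\le C$ on $\Omega\times[0,t_1)$.*

*Proof.* Fix $t<t_1$, and let $2N=\max_{\overline\Omega\times[0,t]}c$. We may assume $N\ge\max(1,\max c_0)$. Put $v=w-\theta\ln N$. By (12),
$$j_-\le CN^\alpha e^{-\beta v}\ \text{ on }F,\qquad j_+\le CN^\alpha e^{\alpha v}\ \text{ on }F\cap\{c>N\}.$$
Take $r=1/\alpha$ in Setting A and $r=1$ in Setting B. In both cases $r>d/2$ and $0\le\alpha(r-1)\le\beta$. Lemma 5.1(a) with $\chi=\min(v_+,1)e^{\alpha(r-1)v}$ gives
$$\int_Fj_+\chi\le\int_Fj_-\chi+C\le CN^\alpha.$$
On $\{c>N\}$ we have $j_+^r\le CN^{\alpha r}+CN^{\alpha(r-1)}j_+\chi$. Hence $\|j_+1_{\{c>N\}}\|_{L^r(E)}\le CN^\alpha$, after summing over the two electrodes in Setting B. Applying (S2) to $(c-N)_+$ gives $N\le CN^\alpha$. Since $\alpha<1$, $N$ is bounded. ∎

**Lemma 5.3.** *Put $\mu(\delta)=\delta\,(\ln(1/\delta))^{d-1}$. For small $\delta$ and all $t<t_1$,*
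$$|\Sigma\cap\{c<2\delta\}|\le C\mu(\delta).$$
*If $d=1$, then $c\ge\nu$ at the midpoint of the separator.*

*Proof.* Take one of the domains in (H4), or $\Sigma$ itself if $d=1$. Let $\omega>0$ be its first Dirichlet eigenfunction for $-\operatorname{div}(b\nabla\cdot)$. Put $v=\nu e^{-\Lambda t}\omega$ and $u=v+Kv^2$. Then
$$\operatorname{div}(bD(u,T)\nabla u)=D(1+2Kv)\operatorname{div}(b\nabla v)+b\big(\partial_cD\,(1+2Kv)^2+2KD\big)|\nabla v|^2.$$
Choose $K$ large and then $\nu$ small, so that $2Kv\le1$, the last term is nonnegative, and $u(0)\le c_0$. For large $\Lambda$, $u$ is a subsolution of (1), where $j=0$. Hence $c\ge\nu\omega$.

On an interval or a $C^2$ domain, $\omega$ is at least a multiple of the distance to the boundary. On a product, $\omega$ is the product of the eigenfunctions of the factors. The measure bound follows. ∎

The next lemma shows that, without a net current, $F$ cannot lose all its salt.

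**Lemma 5.4.** *If $\iota(t)\to0$ as $t\uparrow t_1$, then $\int_Fc\ge\nu$ on $[0,t_1)$.*

*Proof.* Let $H(0)=0$ and $H'(v)=\min(1,(2-v)_+)$, so that $H=3/2$ on $[2,\infty)$. For small $\delta$, write $\mu=\mu(\delta)$ and put
$$Z(t)=\int_G\varepsilon H(c/\delta)-\frac32\int_{G\setminus F}\varepsilon.$$
By Lemma 5.3,
$$Z\le\int_F\varepsilon H(c/\delta)\le Z+C\mu.\tag{15}$$
In Setting B, $H'(c/\delta)$ vanishes at the midpoint of the separator. So in both settings, with $S=G\cap\{\delta<c<2\delta\}$,
$$Z'\ge\frac\nu{\delta^2}\int_S|\nabla c|^2+\frac\gamma\delta\int_FjH'(c/\delta).$$

Put $\tilde c=e^{w/\theta}$. Lemma 5.1(a) gives $\int_FjH'(\tilde c/\delta)\ge-C\iota$. We compare the two integrands using (12).

* Where $H'(c/\delta)>H'(\tilde c/\delta)$, we have $c<2\delta$ and $\tilde c>\delta$. Thus $j\ge-Cc^q\tilde c^{-\beta\theta}\ge-C\delta^\alpha$.
* Where $H'(c/\delta)<H'(\tilde c/\delta)$, we have $\tilde c<2\delta$ and $\delta<c\le C$. Thus $j\le Cc^p\tilde c^{\alpha\theta}\le C\delta^a$, where $a=\alpha\min(1,\theta)$.

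Hence $\int_FjH'(c/\delta)\ge-C(\delta^a+\iota)$.

Suppose $Z\le\mu$. Then $|F\cap\{c>\delta\}|\le C\mu$ by (15), and so $|S|\le C\mu$. Also $c\le\delta$ on at least half of $F$, and $c\ge2\delta$ on at least half of $G\setminus F$. The $L^1$ Poincaré inequality for $\min(\max(c,\delta),2\delta)$ gives $\int_S|\nabla c|\ge\nu\delta$. By Cauchy–Schwarz,
$$Z'\ge\frac\nu\mu-C\,\frac{\delta^a+\iota}\delta\qquad\text{whenever }Z\le\mu.$$

In Setting A we have $\iota=0$, and we put $t_0=0$. In Setting B we have $\mu=\delta$, and we choose $t_0$ so that $C\iota\le\nu/2$ on $[t_0,t_1)$. Now fix $\delta$ so small that $Z(t_0)>\mu$ and the right side is positive on $[t_0,t_1)$. Then $Z\ge\mu$ on that interval. Since $H(v)\le v$, (15) gives $\int_F\varepsilon c\ge\delta\mu$. On $[0,t_0]$ the claim follows from positivity and continuity. ∎

### 5.3 The particles

The following is a quantitative form of Hopf's boundary lemma.

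**Lemma 5.5.** *There is $\nu_1>0$ with the following property. Let $K\ge1$ and $0<\tau\le1$. If, at a point $x$, $j\le Ks^{a_0}$ during $[t-\tau,t]\cap[0,t]$, then*
$$s(x,t)\ge\min\big((\nu_1/K)^{1/a_0},\ \nu_1\tau\big).$$
*The same holds with $(j,s,a_0)$ replaced by $(-j,1-s,a_1)$.*

*Proof.* Let $\omega=e^{-2|y|^2}-e^{-2}$. Since $\Delta\omega>0$ near $\partial B$, for large $\Lambda$ we have $A\Delta\omega+\Lambda\omega\ge\nu$ in $B$ for every value $A$ of $D_s$. For $u=\delta e^{-\Lambda t'}\omega+l(t')$ it follows that
$$\operatorname{div}(D_s(u,T)\nabla u)-u_{t'}\ge\delta e^{-\Lambda t'}(\nu-C\delta)-l'.$$
Choose $\delta$ and then $\nu_1$ small. Whenever $0\le l\le\nu_1$ and $0\le l'\le\nu_1$, the function $u$ is then a subsolution with $u(0)\le z_0$ and $-D_s\partial_ru\ge\gamma_s\nu_1$ on $\partial B$.

For $0\le t'\le t$ take
$$l(t')=\min\big((\nu_1/K)^{1/a_0},\ \nu_1(t'-t+\tau)_+\big).$$
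If $u>z$ on $\partial B$ at time $t'$, then $0<s<l(t')$. Hence $t'>t-\tau$ and $j\le\nu_1$, so the outflow of $z$ is at most that of $u$. The comparison principle gives $z\ge u$. The second statement follows by considering $1-z$. ∎

When $\theta>1$, the factor $c^p$ in $j_+$ is singular at $c=0$. The next estimate is nevertheless independent of $\min c$.

**Lemma 5.6.** *Fix a small $\nu_0>0$. Suppose $R\ge0$ and $\max(\alpha w,-\beta w)\le R$ on $F\times[0,t]$. Then*
$$f_\pm(s(x,t))\ge\nu e^{-R}\quad\text{for a.e. }x\in F\text{ with }c(x,t)\ge\nu_0,$$
*where $\nu$ depends on $\nu_0$ but not on $R$ or $t$.*

*Proof.* We may assume $c\ge\nu_0$ initially and on $\partial G\cap\Omega$, by Lemma 5.3. Let $\delta=\nu_0/8$. Up to time $t$, we have $\gamma j\ge-C_\delta e^R$ on $G$, and $\gamma j\le C_\delta e^R$ where $c\ge\delta$. Choose $\tau=\nu e^{-R}\le1$ with $C_\delta e^R\tau\le\delta$.

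If $t\le\tau$, the maximum principle gives $c\ge\nu_0-\delta$ on $G\times[0,t]$.

Otherwise regard $bD(c,T)$ as a given coefficient. Let $u$ solve the homogeneous linear equation on $G\times(t-\tau,t)$, with $u=c$ at time $t-\tau$ and on $\partial G\cap\Omega$, and with zero flux elsewhere. Then $0\le u\le C$. Comparison gives
$$u-\delta\le c\le u+2\delta.$$
For the upper bound we compare with $u+\delta+C_\delta e^R(t'-t+\tau)$, which $c$ can exceed only where $c>\delta$. By (S3), $|u(x,t)-u(x,t')|\le\delta$ for $x\in F$ and $0\le t-t'\le\nu\tau$. So $c(x,t)\ge\nu_0$ implies $c(x,t')\ge\nu_0-4\delta$ at these times.

In either case $c(x,\cdot)\ge\nu_0/2$ on $[t-\nu e^{-R},t]\cap[0,t]$. On this interval $j\le Ce^Rs^{a_0}$ and $-j\le Ce^R(1-s)^{a_1}$. Since $a_0,a_1\le1$, Lemma 5.5 shows that $s^{a_0}$ and $(1-s)^{a_1}$ are both at least $\nu e^{-R}$ at time $t$. One of $s$ and $1-s$ is at least $\frac12$, so (13) gives the claim. ∎

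### 5.4 Closing the estimates

Put
$$\underline c(t)=\min\Big(1,\inf_{F\times[0,t]}c\Big),\qquad \ell(t)=C_0+(\theta-1)_+\ln\frac1{\underline c(t)}.$$
By (12) and Lemma 5.2, we can choose $C_0\ge0$ so that
$$j_+\le e^{\alpha(w+\ell(t))},\qquad j_-\le e^{-\beta(w-C_0)}\qquad\text{on }F\times[0,t].\tag{16}$$

**Lemma 5.7.** *If $-w(\cdot,t)\le\ell(t)+C$ on $F$ for all $t<t_1$, then $\ell$ is bounded.*

*Proof.* Only the case $\theta>1$ needs proof. We have $\gamma j\ge-Ce^{\beta\ell(t)}c^q$ on $G$. By comparison and Lemma 5.3, $c\ge u(t)$ on $G$, where $u'=-Ce^{\beta\ell}u^q$ and $u(0)>0$ is small. The identity $q-1=\beta(\theta-1)$ now gives
$$e^{\beta\ell(t)}=C\underline c(t)^{1-q}\le Cu(t)^{1-q}\le C+C\int_0^te^{\beta\ell}.$$
Apply Gronwall's lemma. ∎

**Proposition 5.8.** *If $\iota(t)\to0$ as $t\uparrow t_1$, then $|w|\le C$.*

*Proof.* Let $R=R(t)$ be the supremum of $\max(\alpha w,-\beta w)$ over the spatial domain of $w$ and over $[0,t]$. We claim that
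$$R(t)\le\beta\ell(t)+C.\tag{17}$$

By Lemmas 5.2 and 5.4 there is a small $\nu_0$ such that $|F\cap\{c\ge\nu_0\}|\ge2\nu_0$ at all times. Let $t_0$ be a time, fixed below, after which $\iota$ is small; in Setting A take $t_0=0$. Since $w$ is bounded before $t_0$, we may assume that $R$ is attained to within $1$ at some $t'\in[t_0,t]$. We work at time $t'$ and write $\ell=\ell(t)$.

*Case 1: $M=-\inf w$ satisfies $\beta M\ge R-1$.* By (16), Lemma 5.1(b) applies to $v=(-\ell-w)_+$. By Chebyshev's inequality there is $C_1$ such that $v\ge\sup v-C_1$ on $F$, outside a set of measure at most $\nu_0$.

If $M-\ell\le C_1$, then (17) holds. Otherwise there is a subset of $F$ of measure at least $\nu_0$ on which $c\ge\nu_0$ and $w\le-M+C_1$. On this set Lemma 5.6 gives
$$j_-\ge\nu e^{-R}e^{\beta(M-C_1)}\ge\nu.$$
Let $\chi$ equal $-1$ below $-M+C_1$, equal $0$ above $-M+C_1+1$, and be affine in between. Lemma 5.1(a) and (16) give
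$$\nu\le\int_Fj_-|\chi(w)|\le\int_Fj_+|\chi(w)|+C\iota\le Ce^{\alpha(\ell-M)}+C\iota.$$
These constants do not depend on $t_0$. Choose $t_0$ so that $C\iota\le\nu/2$ afterwards. Then $M\le\ell+C$, which gives (17).

*Case 2: $M=\sup w$ satisfies $\alpha M\ge R-1$.* Use $v=(w-C_0)_+$ in the same way. Either $M\le C$, or $c\ge\nu_0$ and $w\ge M-C_1$ on a set of measure at least $\nu_0$. On that set $j_+\ge\nu$ by Lemma 5.6. Let $\chi$ rise from $0$ to $1$ on $[M-C_1-1,M-C_1]$. Then Lemma 5.1(a) gives $\nu\le Ce^{-\beta M}+C\iota$. For a suitable $t_0$ this gives $M\le C$.

This proves (17). In particular $-w\le\ell+C$. Lemma 5.7 bounds $\ell$, and then (17) bounds $R$. ∎

**Lemma 5.9.** *If $|w|\le C$ on both electrodes, the state stays in a compact subset of $\mathcal O$.*

*Proof.* By Lemmas 5.2 and 5.7, $c^p$ and $c^q$ are bounded on $E$. Hence $j\le Cs^{a_0}$ and $-j\le C(1-s)^{a_1}$. Lemma 5.5 with $\tau=1$ gives $\nu\le s\le1-\nu$.

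Consequently $j\ge\nu c^p-Cc^q$ on $E$. Since $q-p=\theta>0$, we have $j\ge0$ wherever $c$ is small. The maximum principle gives $c\ge\nu$ on $\Omega$. ∎

## 6. Proofs of the theorems

Existence and uniqueness of the maximal solution are given by Proposition 3.3.

**Proof of Theorem 1.** Suppose $t_*<\infty$ and $-IV\le C$ on $[0,t_*)$. By Lemma 4.1, each electrode is in Setting B with $t_1=t_*$. We show that $w$ is bounded on both electrodes. Lemma 5.9 then contradicts Proposition 3.3.

If $I(t_*-)=0$, this is Proposition 5.8. The two remaining cases are exchanged by reflecting the cell, so assume $I(t_*-)>0$. It suffices to consider times near $t_*$, where $I\ge\nu$ and hence $V\ge-C$. Each electrode has its own $\ell$ and $v=(-\ell-w)_+$, and $\operatorname{osc}v\le C$ by Lemma 5.1(b). We will use
$$V=Tw(L)-Tw(0)-\int_0^L\frac i\kappa\,dx.\tag{18}$$

*Lower bound on $E_n$.* Since $\int_{E_n}j=I\ge\nu$, (16) shows that $w+\ell\ge-C$ somewhere in $E_n$. Thus $v\le C$ throughout $E_n$. Lemma 5.7 gives $w\ge-C$ there. Hence $i_x=j\ge-C$. The endpoint values of $i$ are $0$ and $I$, so $|i|\le C$ on $E_n$.

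*Lower bound on $E_p$.* If $v$ vanishes somewhere in $E_p$, then $v\le C$. Otherwise $w<-\ell$ throughout $E_p$, and Lemma 5.1(b) gives $|i|\le C$ there. The integral in (18) is then bounded, so $w(L)\ge-C$. Again $v\le C$. Lemma 5.7 gives $w\ge-C$ on $E_p$, and as before $|i|\le C$ on $E_p$.

*Upper bounds.* By (14), $|w_x|\le C$ on both electrodes. Since $\int_{E_p}j_-\ge I\ge\nu$, (16) gives $\min_{E_p}w\le C$. Hence $w\le C$ on $E_p$. Finally, (18) and $V\ge-C$ give $w(0)\le C$, and so $w\le C$ on $E_n$. ∎

**Proof of Theorem 2.** Suppose $t_*<\infty$ and $\varphi$ is bounded. Then $V$ is bounded, and Lemma 4.1 puts us in Setting A. Proposition 5.8 and Lemma 5.9 contradict Proposition 3.3. This proves the first assertion. It also proves (a), since there $\varphi=V1_{E_p}$.

(b) Let $K=1+\sup_{[0,t_1+1]}|V|$, and consider times up to $t_1+1$. Sections 4 and 5 give a compact set $\mathcal K\subset\mathcal O$, independent of $\sigma$, which contains the state as long as $|\varphi|\le K$. Let $\mathcal K'\subset\mathcal O$ be a compact neighbourhood of $\mathcal K$.

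While the state is in $\mathcal K'$, Lemma 3.1 gives $|j|\le C$, uniformly for $\sigma\ge1$. By (4) and (S1),
$$|\varphi-V1_{E_p}|\le C/\inf\sigma\le1$$
if $\inf\sigma$ is large. So the state is in fact in $\mathcal K$. By continuity it never leaves $\mathcal K$, and $t_*>t_1$.

(c) On bounded time intervals, Lemma 4.1 bounds $T$ and $1/T$. Formula (12) holds with $w=(\varphi-\psi)/T$. Since $\theta\le1$, we have $p,q\in[0,1]$, and so
$$-j(\varphi-\psi)\le C(c^p+c^q)\le C(1+c).$$
The quantity $\int\varepsilon c$ is conserved because $\int j=0$. Testing (7) with $(\psi,\varphi)$ therefore gives
$$\int\kappa\psi_x^2+\int\sigma\varphi_x^2\le|IV|+C.$$
By (11) the left side is bounded. Since $d=1$, $\varphi$ is bounded, and the first assertion gives $t_*=\infty$. ∎
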